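# The PBW theorem for K-theoretic Hall algebras of symmetric quivers with arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Poincaré–Birkhoff–Witt theorem for the whole K-theoretic Hall algebra of a symmetric quiver with any potential. The generators in dimension $d$ come from a single category $\mathbb B_d$, independent of the weight. The decomposition holds for higher algebraic K-theory and other additive invariants, needs no Künneth hypothesis, and inverts only $|d|!$. It also holds equivariantly, near the identity of the torus. As a consequence we answer a question of Pădurariu and Toda on weight independence in algebraic K-theory.

## 1. Introduction

### 1.1 Previous results

Davison and Meinhardt [DM] proved the PBW theorem for cohomological Hall algebras. Pădurariu [P1, Theorem 7.1] stated a K-theoretic analogue: $\mathrm{KHA}(Q,W)$ has a filtration whose associated graded is a deformed symmetric algebra. That statement needs a correction, because the Künneth formula can fail (see §8). To my knowledge, the best established results are the following.

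* The published version [P2, Theorem 1.2] proves a PBW theorem for a *quotient* of $\mathrm{KHA}(Q,W)_{\mathbb Q}$, namely its image in $\mathrm{KHA}(Q,0)_{\mathbb Q}$. For zero potential, [P3] splits off a rational noncommutative motive complementary to the Hall products.
* The Hall category has a semiorthogonal decomposition into products of quasi-BPS categories of *distinct* slopes [SV, P2, PT2, BPT]. Zhou and Zhu [ZZ] obtain an integral slope factorization for preprojective algebras. These results do not decompose a single slope. Bu, Pădurariu and Toda [BPT, §1.1] state the expectation that a finer decomposition exists in rational K-theory.
* The rational *topological* K-theory of quasi-BPS categories is computed in [PT3]. The localized equivariant algebraic K-theory is treated for $\mathbb C^3$ in [PT1]. The introduction of [PT3] asks whether weight independence holds in algebraic K-theory, and whether a coproduct can cut out a part independent of the weight.

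### 1.2 Setting

Let $Q$ be a finite quiver with vertex set $I$ and $a_{ij}=a_{ji}$ arrows from $i$ to $j$. Put
$$\chi(d,e)=\sum d_ie_i-\sum a_{ij}d_ie_j,\qquad |d|=\sum d_i .$$
Let $\mathcal X_d=[R_d/G_d]$ be the stack of complex representations of dimension $d$. Put $O_d=\mathbb C[R_d]^{G_d}$ and $X_d=\operatorname{Spec}O_d$.

Let $W$ be any potential and $f=\operatorname{Tr}W$. Let $T$ be a torus, possibly trivial, that rescales the arrows and fixes $W$. We write $\mathrm{MF}$ for $T$-equivariant $\mathbb Z/2$-graded matrix factorizations of $f$.

**The product.** Let $\mathcal X_d\times\mathcal X_e\xleftarrow{q}\mathcal X_{d,e}\xrightarrow{p}\mathcal X_{d+e}$ be the stack of extensions $0\to V'\to V\to V''\to0$ with $\dim V'=d$. Define
$$m=Rp_*q^*(-\otimes L_{d,e}),\qquad L_{d,e}=\bigotimes_{j\in I}(\det V''_j)^{-\chi(d,\epsilon_j)},$$
where the $\epsilon_j$ are the unit vectors. Since $L$ is multiplicative in both arguments, $m$ is associative. This twist (compare [LSV, ZZ]) turns the deformed commutation relations of [P1] into commutativity with the sign $(-1)^{\chi(d,e)}$. **All permutations of factors and all symmetric algebras below use this sign rule.**

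**Quasi-BPS categories.** For a linear function $\mu:\mathbb Z^I\to\mathbb R$, put
$$w_\mu(e)=\mu(e)-\tfrac12\chi(e,e),\qquad \Sigma_\mu=\{e\in\mathbb N^I\setminus0:\ w_\mu(e)\in\mathbb Z\}.$$
For $e\le d$, let $\lambda_e$ be the cocharacter of $G_d$ with weight $1$ on a subspace of dimension $e$ and weight $0$ on a complement.

Let $\mathcal V_{d,\mu}$ be the sum of the bundles $U\otimes\mathcal O$, where $U$ runs over the irreducible representations whose $\lambda_e$-weights are $\ge w_\mu(e)$ for all $e\le d$, with equality for $e=d$. This sum is finite. It generates a subcategory $M_{d,\mu}\subset D^b(\mathcal X_d)$.

Let $\mathbb S(d;\mu)\subset\mathrm{MF}(\mathcal X_d)$ consist of the factorizations with components in $\operatorname{add}\mathcal V_{d,\mu}$. These are the quasi-BPS categories of [P2, PT2], with window centre $\delta=\mu-\frac12\chi(-,d)$. An external product $\boxtimes$ of such categories means factorizations of the sum of the potentials, with components in the product window.

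Call $\mu$ *$d$-primitive* if $\{e\in\Sigma_\mu:e\le d\}=\{d\}$. Such $\mu$ exist: $w_\mu \bmod\mathbb Z$ can be any homomorphism $\mathbb Z^I\to\mathbb R/\mathbb Z$, and we may take one with kernel $\mathbb Zd$. Fix a $d$-primitive $\mu_d$ for each $d\neq0$ and set
$$\mathbb B_d=\mathbb S(d;\mu_d).$$

For $d\in\Sigma_\mu$, define $j:\mathbb B_d\to\mathbb S(d;\mu)$ in two steps. First tensor with $V^{\otimes r}$, where $V=\bigoplus V_i$ is the tautological bundle and $r=w_\mu(d)-w_{\mu_d}(d)$; use $V^\vee$ if $r<0$. Then apply the projection $\mathrm{pr}=\operatorname{Hom}(\mathcal V_{d,\mu},-)$.

**Invariants and coefficients.** An *additive invariant* $E$ is a functor from small pretriangulated dg categories and quasi-functors to abelian groups that is additive on exact triangles of quasi-functors and commutes with filtered unions. Examples are $K_0$, with or without idempotent completion, and all $K_i$, $K_i^{\rm top}$ and $HH_i$.

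Fix $n\geq1$. Let $\Bbbk$ be the localization of the representation ring $\mathrm R(T)$ at the elements whose rank is a unit in $\mathbb Z[1/n!]$. For trivial $T$ we have $\Bbbk=\mathbb Z[1/n!]$.

### 1.3 New results

**Theorem A (PBW).** Let $0<|d|\le n$. For every $W$, $E$ and $\mu$, the symmetrized products $\frac1{k!}\sum_{\sigma\in S_k}m\circ j^{\boxtimes k}\circ\sigma$ give an isomorphism
$$\bigoplus_k\Big(\bigoplus_{\substack{d_1+\dots+d_k=d\\ d_i\in\Sigma_\mu}}E(\mathbb B_{d_1}\boxtimes\dots\boxtimes\mathbb B_{d_k})_\Bbbk\Big)_{S_k}\xrightarrow{\ \sim\ }E(\mathbb S(d;\mu))_\Bbbk. \tag{1}$$
Multiplying these maps for $\mu=s|\cdot|$ in increasing order of $s$ gives an isomorphism
$$\bigoplus_k\Big(\bigoplus_{\substack{d_1+\dots+d_k=d,\ d_i\ne0\\ w_1,\dots,w_k\in\mathbb Z}}E(\mathbb B_{d_1}\boxtimes\dots\boxtimes\mathbb B_{d_k})_\Bbbk\Big)_{S_k}\xrightarrow{\ \sim\ }E(\mathrm{MF}(\mathcal X_d))_\Bbbk. \tag{2}$$
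Here the pair $(d_i,w_i)$ has slope $s=(w_i+\frac12\chi(d_i,d_i))/|d_i|$.

**Theorem B (weight independence).** Let $0<|d|\le n$.

1. The group $E(\mathbb S(d;\mu))_\Bbbk$ depends on $\mu$ only through $\{e\in\Sigma_\mu:e\le d\}$. In particular, if $\chi$ takes even values, then $K_i(\mathbb S(d)_v)_\Bbbk$ depends on $v$ only through $\gcd(v,|d|)$. Here $\mathbb S(d)_v$ has window centre $e\mapsto v|e|/|d|$.
2. Let $T=1$ and $d\in\Sigma_\mu$. An idempotent built from the product and a coproduct cuts out of $E(\mathbb S(d;\mu))_\Bbbk$ a summand isomorphic to $E(\mathbb B_d)_\Bbbk$.
3. Let $T=1$, let $\mu,\mu'$ be $d$-primitive, and let $g=\gcd_i d_i$. Then $E(\mathbb S(d;\mu))[1/g]\cong E(\mathbb S(d;\mu'))[1/g]$.

**Theorem C (multiplication).** Let $T=1$, and let $\mathcal K=\bigoplus_dK_0(\mathrm{MF}(\mathcal X_d))_{\mathbb Q}$ with product $m$. Let $\mathcal S$ be the sum over $d$ of the sources of (2) for $E=K_0\otimes\mathbb Q$. It is a commutative algebra under $\boxtimes$.

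1. There are multiplicative filtrations, of length at most $\dim X_d+1$ in degree $d$, for which (2) induces an algebra isomorphism $\operatorname{gr}\mathcal S\cong\operatorname{gr}\mathcal K$.
2. Suppose all external products $\bigotimes_iK_0(\mathrm{MF}(\mathcal X_{d_i}))_{\mathbb Q}\to K_0(\mathrm{MF}(\prod_i\mathcal X_{d_i}))_{\mathbb Q}$ are bijective. Then $\mathcal K$ has a multiplicative filtration with
$$\operatorname{gr}\mathcal K\cong\operatorname{Sym}\Big(\bigoplus_{d\ne0}K_0(\mathbb B_d)\otimes\mathbb Q[z^{\pm1}]\Big).$$

The hypothesis of C(2) holds for $W=0$. It also holds for tripled quivers with their canonical potential. To see this, apply the Künneth formula for preprojective stacks [ZZ, Theorem 1.1] to disjoint copies of the quiver, forget the torus, and use dimensional reduction.

**Method.** As in [DM], we work over $X_d$ and introduce the potential last. We replace the decomposition theorem by a nilpotence theorem in the spirit of Rost nilpotence (compare [VZ]). It reduces the problem to the fibres over $X_d$, which are commutative Hopf algebras.

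## 2. The slope decomposition

The decomposition in this section is known [SV, P2, PT2, BPT]. We prove it because we need our normalization and a bound on polygons. There is no potential here. Everything holds $T$-equivariantly if one allows all character twists of the generators.

Let $D_d^{\ge\mu}\subset D^b(\mathcal X_d)$ be generated by the $U\otimes\mathcal O$ whose $\lambda_e$-weights are $\ge w_\mu(e)$ for $0\neq e\le d$. Define $D_d^{>\mu}$ with strict inequalities. Define
$$\Delta_e=\Delta_e^\mu:D^b(\mathcal X_d)\to D^b(\mathcal X_e\times\mathcal X_{d-e})$$
by restricting along the direct sum map, taking the part of $\lambda_e$-weight $w_\mu(e)$, and tensoring with $L_{e,d-e}^{-1}$.

We have $w_\mu(e+c)=w_\mu(e)+w_\mu(c)-\chi(e,c)$. Hence $\Delta_e$ sends $D_d^{\ge\mu}$ to $M_{e,\mu}\boxtimes D_{d-e}^{\ge\mu}$, and $M_{d,\mu}$ to $M_{e,\mu}\boxtimes M_{d-e,\mu}$.

If $\mathcal E\in D_d^{\ge\mu}$ and $\mathcal G$ has $\lambda_e$-weight $w_\mu(e)$, then
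$$\operatorname{RHom}(\mathcal E,m\mathcal G)=\operatorname{RHom}(\Delta_e\mathcal E,\mathcal G).\tag{3}$$
Indeed, compute the left side on $\mathcal X_{e,d-e}$. The functions on the fibres of $q$ and the dual of the nilradical are generated in negative $\lambda_e$-weights. So only the weight $w_\mu(e)$ part of $\mathcal E$ on the fixed locus contributes invariants, as in [HL].

Let $[d]$ be a set with $d_i$ elements of colour $i$. For $S,S'\subset[d]$, let $a(S,S')$ be the sum of the $a_{ij}$ over the colours of all pairs in $S\times S'$.

Call $\nu\in\mathbb Z^{[d]}$ *regular* if its entries of each colour are distinct. In that case let $\mathcal O(\nu)$ be the bundle of the irreducible representation with character $\pm\operatorname{Alt}(z^\nu)/\text{Vandermonde}$. Otherwise put $\mathcal O(\nu)=0$. Set
$$h_\nu(S)=\nu(S)+\tfrac12\big(|S|-a(S,S)\big)-\mu(\dim S).$$
For regular $\nu$, the least $\lambda_e$-weight of $\mathcal O(\nu)$ is $w_\mu(e)+\min_{\dim S=e}h_\nu(S)$.

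Let $[d]=A\sqcup B$. The Koszul resolution and Bott's theorem show that $m(\mathcal O(\nu')\boxtimes\mathcal O(\nu''))$ is an iterated extension of shifts of the bundles $\mathcal O(\nu_\gamma)$. Here $\nu_\gamma=(\nu',\nu'')+\gamma$, and $z^\gamma$ runs over the monomials of $\prod_{u\in A,v\in B}(z_u+z_v)^{a(u,v)}$, with multiplicity. The unique term $\gamma_0$ with $\gamma_0(A)=0$ is the term of Koszul degree zero. Since $\gamma(S)\ge a(S\cap A,S\cap B)$,
$$h_{\nu_\gamma}(S)\ge h_{\nu'}(S\cap A)+h_{\nu''}(S\cap B),\qquad h_{\nu_\gamma}(A)=h_{\nu'}(A)+\gamma(A).\tag{4}$$
The inequality is an equality for $S=[d]$.

Write $\mu+s$ for $e\mapsto\mu(e)+s|e|$. A *type* $\tau$ of degree $d$ is a sequence $(d_i,s_i)_{i=1}^k$ with $\sum d_i=d$, $s_1<\dots<s_k$ and $d_i\in\Sigma_{\mu+s_i}$. Put $M_\tau=\boxtimes_iM_{d_i,\mu+s_i}$, and let $m_\tau$ be the product on $M_\tau$.

Let $\Pi_\tau$ be the convex function on $[0,|d|]$ that starts at $0$ and has slopes $s_i$ on intervals of lengths $|d_i|$. Let $\Pi_\nu$ be the greatest convex function with $\Pi_\nu(|S|)\le h_\nu(S)$ for all $S$. We compare polygons only when they have the same endpoints.

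**Proposition 2.1.**

1. The product $m$ preserves each of the families $D^{\ge\mu}$, $D^{>\mu}$ and $M_{\bullet,\mu}$.
2. On $M_{c,\mu}\boxtimes D_{d-c}^{>\mu}$ we have $\Delta_em=0$ unless $e\le c$, and the counit $\Delta_cm\to\mathrm{id}$ is an isomorphism.
3. The $m_\tau$ are fully faithful, and their images form a semiorthogonal decomposition of $D^b(\mathcal X_d)$. The bundle $\mathcal O(\nu)$ is generated by the components with $\Pi_\tau\ge\Pi_\nu$.
4. The algebra $\Lambda_{d,\mu}=\operatorname{End}(\mathcal V_{d,\mu})^{\rm op}$ has finite global dimension.

*Proof.* Part 1 and the vanishing in part 2 follow from (4).

For the counit, take generators with $\nu',\nu''$ increasing in each colour. By (4), the only pair $(\gamma,S)$ with $\dim S=c$ and $h_{\nu_\gamma}(S)=0$ is $(\gamma_0,A)$. Exchanging an element of $A$ with one of $B$ of the same colour then shows that $\nu_{\gamma_0}$ is increasing. So Koszul degree zero gives a map $\mathcal O(\nu_{\gamma_0})\to m(\mathcal O(\nu')\boxtimes\mathcal O(\nu''))$ whose cone is killed by $\Delta_c$. Its adjoint under (3) identifies the lowest $\lambda_c$-weight space with $\mathcal O(\nu')\boxtimes\mathcal O(\nu'')$. This proves part 2.

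By (3) and part 2, $m$ is fully faithful on $M_{c,\mu}\boxtimes D^{>\mu}_{d-c}$. Moreover, morphisms from this piece to the piece indexed by $e$ vanish unless $e\le c$. Apply this to $\mu+s_1$, allowing $c=0$, and induct on $|d|$. This gives full faithfulness and semiorthogonality of the $m_\tau$ for a lexicographic order.

For generation, let $\nu$ be regular and put $s=\min_{S\ne\emptyset}h_\nu(S)/|S|$. Choose a minimizer $A$ of maximal size. If $A=[d]$, then $\mathcal O(\nu)\in M_{d,\mu+s}$. Otherwise let $B$ be its complement and write $\nu=(\nu',\nu'')+\gamma_0$. Then $\mathcal O(\nu')\in M_{\dim A,\mu+s}$, and for $\emptyset\ne S\subset B$,
$$h_{\nu''}(S)=h_\nu(A\cup S)-h_\nu(A)>s|S|.$$
In particular $\Pi_{\nu''}(t)\ge\Pi_\nu(|A|+t)-s|A|$. By induction on $|d|$, the object $m(\mathcal O(\nu')\boxtimes\mathcal O(\nu''))$ is generated by components with $\Pi_\tau\ge\Pi_\nu$.

For $\gamma\ne\gamma_0$, (4) and convexity give $\Pi_{\nu_\gamma}\ge\Pi_\nu$. They also give $h_{\nu_\gamma}(S)\ge s|S|$, strictly unless $S\subsetneq A$. Thus $\nu_\gamma$ has larger $s$, or the same $s$ and smaller $|A|$. For fixed $h_\nu([d])$, the possible $s$ form a discrete set bounded above. A second induction finishes part 3.

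Finally, $\operatorname{RHom}(\mathcal V_{d,\mu},-)$ kills every component other than $M_{d,\mu}$. Such a component either has a different central weight or has $s_1<0$, in which case (3) applies. So this functor takes values in perfect $\Lambda_{d,\mu}$-modules. It sends the fibre $\mathcal V_{d,\mu}|_0$ to the semisimple degree zero part of the $\mathbb N$-graded algebra $\Lambda_{d,\mu}$. This proves part 4. ∎

## 3. Correspondences over the coarse space

A *space* $Y$ of degree $d$ is a formal product of factors $\mathcal X_{d_i}$ and $M_{d_i,\mu_i}$ with $\sum d_i=d$. Let $\Lambda_Y$ be the tensor product of the corresponding algebras $\mathbb C[R_{d_i}]$ and $\Lambda_{d_i,\mu_i}$. Let $\operatorname{mod}Y$ be the category of finitely generated $\Lambda_Y$-modules, equivariant for $T$ and for the groups $G_{d_i}$ of the stack factors. Let $\operatorname{proj}Y$ be its subcategory of projectives.

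The direct sum maps $X_d\times X_e\to X_{d+e}$ are finite [MR], and they make $\operatorname{mod}Y$ an $O_d$-linear category. The algebra $\Lambda_Y$ is noetherian and $\mathbb N$-graded, with semisimple degree zero part of finite projective dimension. It therefore has a finite projective bimodule resolution.

Call $Y$ *finite* if it has no stack factors. Then $\Lambda_Y$ is a finite $O_d$-module.

For $Y,Y'$ of degree $d$, define
$$\operatorname{Hom}(Y,Y')=K_0\big(\text{abelian category of $O_d$-linear functors }\operatorname{proj}Y\to\operatorname{mod}Y'\big).$$
For $T\ne1$, all algebras, modules and functors are graded by the characters of $T$. For finite spaces,
$$\operatorname{Hom}(Y,Y')=G_0(\Lambda_{Y'}\otimes_{O_d}\Lambda_Y^{\rm op}).$$

Composition is $[P']\circ[P]=\sum(-1)^i[L_iP'\circ P]$. An $O_d$-linear derived functor $\Phi$ of finite amplitude has the class $\sum(-1)^i[H^i\Phi|_{\operatorname{proj}Y}]$. The usual spectral sequences show that composition is associative and that these classes respect composition. Thus $m$, $\Delta_e$, $\mathrm{pr}$, the inclusions $M_{d,\mu}\to\mathcal X_d$, and tensoring with a representation all define morphisms.

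Products of spaces give a symmetric monoidal structure, with symmetry $\sigma=(-1)^{\chi(d,e)}\mathrm{swap}$. We extend coefficients as needed, and adjoin finite direct sums and images of idempotents. Call the resulting category $\mathcal C$. Its *finite objects* are the summands of sums of finite spaces. The category $\mathcal C$ does not involve $W$.

Let $\mathrm{MF}(Y)$ be the category of factorizations of $f\in O_d$ with components in $\operatorname{proj}Y$. Since the global dimension is finite, it is equivalent to the absolute derived category of factorizations in $\operatorname{mod}Y$ [BDFIK]. We have $\mathrm{MF}(M_{d,\mu})=\mathbb S(d;\mu)$.

**Lemma 3.1.** The assignment $Y\mapsto E(\mathrm{MF}(Y))$ extends to an additive functor on $\mathcal C$. It sends the class of $m$ to the Hall product.

*Proof.* An $O_d$-linear functor $P$ acts on factorizations termwise, giving a quasi-functor $\mathrm{MF}(P)$. Exact sequences of functors give exact triangles.

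For composition, it suffices to show the following. On any factorization $(N,\delta)$ in $\operatorname{mod}Y'$, the functor $\mathrm{MF}(P')$ has a finite functorial filtration with quotients $(L_iP'(N),\delta)[i]$.

Choose a finite equivariant projective bimodule resolution $(F_\bullet,\partial)$ of $\Lambda_{Y'}$ with an operator $\varepsilon$ of degree one such that
$$\partial\varepsilon+\varepsilon\partial=f\otimes1-1\otimes f,\qquad\varepsilon^2=0.$$
It is obtained by truncating a semifree resolution over the Koszul algebra of $f\otimes1-1\otimes f$.

Then $(F_\bullet\otimes_{\Lambda_{Y'}}N,\ \partial+\varepsilon\pm\delta)$ is a functorial projective replacement of $N$. Its terms may have infinite rank, so we extend $P'$ by direct sums. Put $C_\bullet=P'(F_\bullet\otimes N)$, with $\partial$-cycles $Z_i$ and $\partial$-boundaries $B_i$. The subobjects $Z_i\oplus C_{>i}$ are subfactorizations. Each successive quotient has the contractible subfactorization $C_{i+1}/Z_{i+1}\oplus B_i$, with quotient $L_iP'(N)[i]$. This is the required filtration.

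Similarly, $Rp_*$ is computed termwise by a finite functorial $O_d$-linear resolution. Truncation filters the Hall functor, with quotients $\mathrm{MF}(H^im)[-i]$. ∎

**Fibres.** For this paragraph let $T=1$. Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\mathbb C$. A point $x\in X_d(\Omega)$ is a semisimple representation; let $G_x$ be its automorphism group. Let $\widehat O_x$ be the completion of $O_d\otimes\Omega$ at $x$. Define $\mathcal F_x(Y)$ to be the rational $K_0$ of finitely generated equivariant projective $\Lambda_Y\otimes_{O_d}\widehat O_x$-modules.

By flat base change and finite global dimension, $\mathcal F_x$ is a functor on $\mathcal C$. By idempotent lifting, it has a basis consisting of the projective covers of the simple objects over $x$. Hence restriction to the closed orbit gives $\mathcal F_x(\mathcal X_d)=\mathrm R(G_x)_{\mathbb Q}$, and
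$$\mathcal F_x(Y\times Y')=\bigoplus_{y\oplus y'\cong x}\mathcal F_y(Y)\otimes\mathcal F_{y'}(Y').$$
So $\mathcal F=\bigoplus_x\mathcal F_x$ is symmetric monoidal. For finite $Y$, the dimension of $\mathcal F_x(Y)$ is at most the number of generators of $\Lambda_Y$ as an $O_d$-module.

**Lemma 3.2.** Let $\mathcal H$ be $E(\mathrm{MF}(-))$, or $\mathcal F_x$, or $\operatorname{Hom}(Y,-)$ with $Y$ finite. Then $\bigoplus_\tau\mathcal H(M_\tau)\to\mathcal H(\mathcal X_d)$ is bijective.

*Proof.* The functors $\rho_\tau=\operatorname{RHom}(m_\tau\mathcal V_\tau,-)$, with $\mathcal V_\tau$ the generator of $M_\tau$, define morphisms $\mathcal X_d\to M_\tau$. By Proposition 2.1, the matrix $(\rho_\tau m_{\tau'})$ is unitriangular. This gives injectivity.

Let $\Gamma$ be any module-finite $O_d$-algebra, and let $P:\operatorname{proj}\Gamma\to\operatorname{Coh}\mathcal X_d$ be $O_d$-linear. Its values involve finitely many components. The functorial projection triangles give $[P]=\sum m_\tau\beta_\tau$. This proves surjectivity for $\operatorname{Hom}(Y,-)$.

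In the other two cases, every class comes from $\Gamma=\operatorname{End}(\mathcal U)^{\rm op}$ for some vector bundle $\mathcal U$. Apply the same identity to the inclusion of $\operatorname{add}\mathcal U$. This is legitimate because the compatibility with composition did not use finite global dimension of the source. ∎

## 4. Nilpotence and the fibres

For $T=1$ and coefficients in any subring of $\mathbb Q$, let $\mathcal N$ consist of the morphisms between finite objects that are killed by $\mathcal F$. It is a tensor ideal.

**Proposition 4.1.** In degree $d$, we have $\mathcal N^{\dim X_d+1}=0$.

*Proof.* Filter the groups $\operatorname{Hom}(Y',Y)$ by the dimension of support in $X_d$. We show that right composition with $\alpha\in\mathcal N(Y'',Y')$ lowers this filtration. Applying this repeatedly to $\mathrm{id}_Y$ proves the proposition.

By dévissage, consider a bimodule $N$ killed by a prime $\mathfrak p\subset O_d$. The Tor modules defining $[N]\circ\alpha$ are also killed by $\mathfrak p$. By the localization sequence, it suffices to show that their alternating sum vanishes in $G_0$ over the residue field $\kappa(\mathfrak p)$.

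For a finite-dimensional algebra, $G_0$ is free and injects under field extension. So we may extend scalars along a $\mathbb C$-embedding $\kappa(\mathfrak p)\to\Omega$. This defines a point $x\in X_d(\Omega)$.

Now $N_\Omega$ has a composition series with factors $S\otimes_\Omega S'$, where $S'$ is a simple right $\Lambda_{Y'}$-module over $x$. For every projective $P$ over $\Lambda_{Y''}\otimes\widehat O_x$, associativity of the derived tensor product gives
$$\langle S'\otimes^L\alpha,\ P\rangle=\langle S',\ \mathcal F_x(\alpha)P\rangle=0.$$
Here $\langle S',P\rangle=\dim(S'\otimes P)$ is the perfect pairing between simples and projectives. Hence $[S'\otimes^L\alpha]=0$, and the alternating sum vanishes. ∎

In particular, a morphism of finite objects that is invertible modulo $\mathcal N$ is invertible.

**Lemma 4.2.** A $T$-equivariant morphism of finite objects with coefficients in $\Bbbk$ is invertible if it becomes invertible over $\mathbb Z[1/n!]$ on forgetting $T$.

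*Proof.* Let $\mathfrak a\subset\mathrm R(T)$ be the augmentation ideal. For a noetherian algebra $\Gamma$ graded by the characters of $T$,
$$G_0^{\rm gr}(\Gamma)/\mathfrak aG_0^{\rm gr}(\Gamma)=G_0(\Gamma).$$
This follows from homotopy invariance and the localization sequence for $\Gamma[u]\subset\Gamma[u^{\pm1}]$, one factor $\mathbb G_m$ at a time.

So a nonequivariant inverse lifts. It remains to show that $\mathfrak a\mathcal E$ lies in the Jacobson radical of $\mathcal E=\operatorname{End}(Y)\otimes\Bbbk$, for $Y$ a sum of finite spaces. It suffices to prove that right multiplication by each $\alpha\in1+\mathfrak a\mathcal E$ is surjective.

Again induct on the dimension of support. Let $\mathfrak p$ be a homogeneous prime, and obtain $\kappa$ from $O_d/\mathfrak p$ by inverting all nonzero homogeneous elements. By localization, it suffices to prove surjectivity on
$$N_{\mathfrak p}=G_0^{\rm gr}(\Lambda_Y\otimes_{O_d}\Lambda_Y^{\rm op}\otimes_{O_d}\kappa)\otimes_{\mathrm R(T)}\Bbbk .$$
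The algebra here has finitely many graded simple modules up to shift, so $N_{\mathfrak p}$ is finitely generated over $\Bbbk$. The element $\alpha$ acts as the identity modulo $\mathfrak a$, and $\mathfrak a$ lies in the Jacobson radical of $\Bbbk$. Nakayama's lemma applies. ∎

**From now on $T=1$**, except in the last step of §6. Let $J_x\subset\mathrm R(G_x)_{\mathbb Q}$ be the span of the products of elements of positive degree in the algebra $\mathcal F(\mathcal X)=\bigoplus_{d,x}\mathrm R(G_x)_{\mathbb Q}$.

**Lemma 4.3.** The algebra $\mathcal F(\mathcal X)$ is commutative. The subspace $J_x$ is an ideal of the representation ring. If $U\in\mathrm R(G_x)$ has central weight zero and rank $r$, then $U-r$ is nilpotent modulo $J_x$.

*Proof.* Write $x=S_1\oplus\dots\oplus S_l$ with each $S_a$ simple. Let $z_1,\dots,z_l$ be the coordinates of the maximal torus $T_x\subset G_x$.

The derived fibre of a Hall product at $x$ is the cohomology of a perfect complex on a product of Grassmannians. This complex is supported on the subrepresentations of $x$. The $T_x$-fixed subrepresentations are the sums $S_A=\bigoplus_{a\in A}S_a$, and they are isolated fixed points. For $\phi\in\mathrm R(G_y)$ and $\psi\in\mathrm R(G_{y'})$ with $y\oplus y'\cong x$, the Lefschetz formula gives
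$$\phi*\psi=\sum_{\substack{A\sqcup B=\{1,\dots,l\}\\ S_A\cong y}}\phi(z_A)\,\psi(z_B)\prod_{a\in A,\,b\in B}(z_b-z_a)^{-\chi(\dim S_a,\dim S_b)}.\tag{5}$$
This is the shuffle formula of [KS], applied to Laurent polynomials. It shows commutativity with our sign rule. It also shows that $J_x$ is an ideal, as in [Ef].

Let $t\in(\mathbb C^*)^l$ be nonscalar. Put $A=\{a:t_a=t_1\}$, with complement $B$. The stabilizer of $t$ in the Weyl group $W_x$ lies in the subgroup $W_A\times W_B$.

Choose a $W_A\times W_B$-invariant Laurent polynomial that is nonzero at $t$ and vanishes to high order on the other $W_A\times W_B$-orbits in $W_xt$. Insert it in (5) in place of $\phi\psi$, and approach $t$ along a generic line. The term indexed by $A$ has a nonzero limit, and all other terms tend to zero. Thus some element of $J_x\otimes\mathbb C$ is nonzero at $t$.

So the zero set of $J_x$ consists of scalars. Since $U-r$ vanishes on scalars, the Nullstellensatz finishes the proof. ∎

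## 5. The Mackey formula

Formulas of the following kind are known for shuffle algebras, and for $\mathbb C^3$ [Ne, P2, P3, PT1]. We need an identity of correspondences, so that it holds for every potential.

**Proposition 5.1.** Let $Y=M_{d,\mu_1}\times M_{e,\mu_2}$, where both factors lie in $D^{\ge\mu}$. In $\operatorname{Hom}(Y,\mathcal X_c\times\mathcal X_{d+e-c})$, with integer coefficients,
$$\Delta_c\circ m=\sum_{d'+e'=c}(m\otimes m)(1\otimes\sigma\otimes1)(\Delta_{d'}\otimes\Delta_{e'}).$$

*Proof.* Let $\mathcal V$ be the generator of $Y$. We keep the right action of $\Lambda_Y$ on every sheaf built from $\mathcal V$. On cohomology sheaves this action is $O_{d+e}$-linear, because a representation and its associated graded have the same invariants.

Put $R=R_{d+e}$ and $\lambda=\lambda_c$, with centralizer $G'=G_c\times G_{d+e-c}$. Let $\mathrm{Gr}=\prod_i\mathrm{Gr}(d_i,d_i+e_i)$. Let $\widetilde R\subset R\times\mathrm{Gr}$ be the incidence variety of subrepresentations, with normal bundle $N$. Let $\mathcal G$ be the derived restriction to $R^\lambda\times\mathrm{Gr}$ of the direct image of $q^*(\mathcal V\otimes L_{d,e})$ from $\widetilde R$. By base change, $m(\mathcal V)|_{R^\lambda}$ is the pushforward of $\mathcal G$ to $R^\lambda$.

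*Localization.* Complete all Grothendieck groups to Laurent series in increasing $\lambda$-weight. Let $\iota:\mathrm{Gr}^\lambda\to\mathrm{Gr}$ be the inclusion. The groups $K_0^{G'}(\mathrm{Gr}^\lambda)$ and $K_0^{G'}(\mathrm{Gr})$ are free $\mathrm R(G')$-modules of the same rank.

The composite $\iota^*\iota_*$ is multiplication by $\wedge_{-1}N_\iota^\vee$. This class is invertible after completion, since its lowest term is a line bundle up to sign. Hence $\iota^*$ and $\iota_*$ become isomorphisms, and $1=\iota_*(1/\wedge_{-1}N_\iota^\vee)$. We tensor this identity with $\mathcal G$ and push forward.

*The fixed components.* These are indexed by decompositions $d=d'+d''$ and $e=e'+e''$ with $d'+e'=c$. On such a component, the subbundle is $A'\oplus A''$ and the quotient is $B'\oplus B''$, where $A'$ and $B'$ have $\lambda$-weight one.

The intersection of $\widetilde R$ with $R^\lambda\times\mathrm{Gr}^\lambda$ is clean. It is the product of the incidence varieties for $(d',e')$ and $(d'',e'')$, and its excess bundle is the moving part $N_{\rm mov}$. So this component contributes the pushforward along $p\times p$ of
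$$(q\times q)^*\big(\mathcal V|_{\mathcal X_{d'}\times\mathcal X_{d''}\times\mathcal X_{e'}\times\mathcal X_{e''}}\big)\cdot L_{d,e}\,\frac{\wedge_{-1}N_{\rm mov}^\vee}{\wedge_{-1}N_\iota^\vee}.$$
In K-theoretic Chern roots, the factor following $\mathcal V$ equals
$$L_{d',e'}L_{d'',e''}\prod_{a\in A',\,b\in B''}(z_b-z_a)^{-\chi(a,b)}\prod_{a\in A'',\,b\in B'}(z_b-z_a)^{-\chi(a,b)},$$
where $\chi(a,b)$ is the Euler form of the two colours.

*The lowest term.* The two products start in $\lambda$-weight zero, with the term $(-1)^{\chi(d'',e')}L_{d',e''}L_{e',d''}$. The bundle $L_{d',e'}$ has weight $-\chi(d',e')$. The restriction of $\mathcal V$ has weights $\ge w_\mu(d')+w_\mu(e')$, and its part of that weight is $(\Delta_{d'}\boxtimes\Delta_{e'})\mathcal V\otimes L_{d',d''}L_{e',e''}$.

These three weights add up to $w_\mu(c)$, so only these lowest terms contribute to $\Delta_c$. Finally,
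$$L_{d',d''}L_{e',e''}L_{d',e''}L_{e',d''}=(p\times p)^*L_{c,d+e-c}.$$
The projection formula gives the result. ∎

On $H_\mu=\bigoplus_dM_{d,\mu}$, the functor $\Delta$ is left adjoint to $m$ by (3), so it is coassociative. Thus **$H_\mu$ is a connected graded bialgebra in $\mathcal C$.** It need not be commutative. However, $\mathcal F(H_\mu)$ is commutative by Lemmas 3.2 and 4.3.

## 6. Proofs of Theorems A and B

We use two classical facts about a connected graded commutative Hopf algebra over $\mathbb Q$.

* Any graded complement to the decomposable elements generates it freely (Hopf–Leray; see [MM]).
* The convolution logarithm $\log(\mathrm{id})$ is an idempotent. It kills the decomposable elements and is the identity modulo them (the Eulerian idempotent; see [Pa]).

Our sign rule reduces to the usual super sign rule by the sign twist of [KS, §2.6].

We work in degrees $|d|\le n$, with coefficients in $\mathbb Z[1/n!]$.

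**Step 1: the generators.** On $M_{d,\mu}$ put
$$\ell=\sum_{k=1}^{|d|}\frac{(-1)^{k-1}}k\,m^{(k)}\overline\Delta^{(k)}.$$
Here $\overline\Delta^{(k)}$ is the coproduct into $k$ factors of nonzero degree, and $m^{(k)}$ is the $k$-fold product.

Since $\mathcal F(\ell)$ is idempotent, $\ell^2-\ell$ lies in $\mathcal N$ and is nilpotent. So there is a polynomial $\varphi\in\mathbb Z[t]$, with $\varphi\equiv t \pmod{t^2-t}$, such that $\pi=\varphi(\ell)$ is idempotent. Let $\mathsf B_{d,\mu}$ be its image, and put $\mathsf B_\mu=\bigoplus_{d\in\Sigma_\mu}\mathsf B_{d,\mu}$. If $\mu$ is $d$-primitive, then $\pi=\mathrm{id}$ and $\mathsf B_{d,\mu}=M_{d,\mu}$.

Let $u:\operatorname{Sym}\mathsf B_\mu\to H_\mu$ be the symmetrized product. Define $v:H_\mu\to\operatorname{Sym}\mathsf B_\mu$ by
$$v=\sum_k\frac1{k!}\,\pi^{\otimes k}\overline\Delta^{(k)},$$
followed by projection to coinvariants. By Hopf–Leray, $\mathcal F(u)$ is an isomorphism. Also $\mathcal F(uv)=\exp(\log\mathrm{id})=\mathrm{id}$. So $u$ and $v$ are inverse modulo $\mathcal N$, and both are isomorphisms by Proposition 4.1.

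**Step 2: independence of the weight.** By Lemma 3.2 and commutativity, $\mathcal F(\mathcal X)=\bigotimes_s\mathcal F(H_{\mu+s})$ as algebras. Take indecomposables and separate them by central weight. This shows that the inclusion induces an isomorphism
$$\mathcal F_x(\mathsf B_{d,\mu})\xrightarrow{\ \sim\ }(\mathrm R(G_x)_{\mathbb Q}/J_x)_{w_\mu(d)}.\tag{6}$$
Its inverse is induced by $\pi\circ\mathrm{pr}$. Indeed, $\mathrm{pr}$ kills the other components $M_\tau$, and $\mathcal F(\pi)$ kills the decomposables of $\mathcal F(H_\mu)$.

Let $d\in\Sigma_\mu\cap\Sigma_{\mu'}$. Let $U\in\mathrm R(G_d)$ have central weight $w_{\mu'}(d)-w_\mu(d)$ and rank $r$ invertible in the coefficient ring. Define
$$\theta_U=\pi\circ\mathrm{pr}\circ(U\otimes-):\mathsf B_{d,\mu}\to\mathsf B_{d,\mu'}.$$
Under (6), $\mathcal F_x(\theta_U)$ is multiplication by $U$. By Lemma 4.3, the endomorphism $\theta_{U^\vee}\theta_U-r^2$ is nilpotent on each fibre. The fibres have bounded dimension, so one power of this endomorphism lies in $\mathcal N$. It is therefore nilpotent, and $\theta_{U^\vee}\theta_U$ is invertible. The same holds for $\theta_U\theta_{U^\vee}$. Hence **$\theta_U$ is an isomorphism.**

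Take for $U$ a tensor power of $V$ or $V^\vee$. Its rank is a power of $|d|$, so
$$\pi j:M_{d,\mu_d}\xrightarrow{\ \sim\ }\mathsf B_{d,\mu}.\tag{7}$$
With Lemma 3.1, this proves Theorem B(2).

If $\mu$ and $\mu'$ are both $d$-primitive, no denominators are needed to define $\pi$. Choose integers $c_i$ with $\sum c_id_i=g$. Take for $U$ a power of $\sum c_i[V_i]$ or of its dual. The argument then works over $\mathbb Z[1/g]$, which proves Theorem B(3).

**Step 3: the map (1).** Let
$$u_j:\operatorname{Sym}\Big(\bigoplus_{d\in\Sigma_\mu}M_{d,\mu_d}\Big)\to H_\mu$$
be the symmetrized product of the morphisms $j$. Then $\mathcal F(vu_j)$ is a homomorphism of free commutative algebras with linear part $\mathcal F(\pi j)$.

So, modulo $\mathcal N$, the morphism $vu_j$ is triangular with respect to the number of factors. Its diagonal blocks are $\operatorname{Sym}^k(\pi j)$, which are invertible by (7). By Proposition 4.1, $u_j$ is an isomorphism.

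**Step 4: the torus and the potential.** The morphism $u_j$ is defined $T$-equivariantly. By Lemma 4.2, it is an isomorphism over $\Bbbk$. Lemma 3.1 now gives (1), for every $W$ and $E$.

Tensor these isomorphisms over the slopes of each type $\tau$ for $\mu=0$, and apply Lemma 3.2. This gives (2), because the pairs $(d,s)$ with $d\in\Sigma_{s|\cdot|}$ correspond bijectively to the pairs $(d,w)$ with $w\in\mathbb Z$. Theorem A is proved.

The source of (1) depends on $\mu$ only through $\{e\in\Sigma_\mu:e\le d\}$. For $\mathbb S(d)_v$ we have
$$w_\mu(e)=\frac{v|e|}{|d|}+\tfrac12\chi(e,d-e).$$
If $\chi$ is even, this is an integer exactly when $|d|$ divides $v|e|$. That condition depends only on $\gcd(v,|d|)$, which proves Theorem B(1). ∎

## 7. Proof of Theorem C

**Part 1.** For a finite object $Y$, let $F^iK_0(\mathrm{MF}(Y))_{\mathbb Q}$ be the span of the images of the morphisms in $\mathcal N^i$ with target $Y$. This filters $\mathcal S$, and it filters $\mathcal K$ by Lemma 3.2. Proposition 4.1 bounds the length.

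By Lemma 3.2, both products have components that are morphisms between finite objects. Since $\mathcal N$ is a tensor ideal, both filtrations are multiplicative.

The map (2) is induced by isomorphisms of finite objects, so it is a filtered isomorphism. After applying $\mathcal F$ it is multiplicative, because $\mathcal F(\mathcal X)$ is commutative. So its failure to be multiplicative lies in $\mathcal N$, and vanishes on the associated graded.

**Part 2.** Write $s$ for the function $s|\cdot|$, and put $\mathcal K_s=K_0(\mathrm{MF}(H_s))_{\mathbb Q}$. The Künneth hypothesis passes to the retracts $M_{d,s}$ of $\mathcal X_d$. So $\mathcal K_s$ is a connected Hopf algebra, and the ordered product $\bigotimes_s\mathcal K_s\to\mathcal K$ is bijective.

Define the *norm* of a type to be $\sum s_i^2|d_i|$. In each dimension, only finitely many types have norm below a given bound. By strict convexity of the square, $\Pi_\tau\ge\Pi_{\tau'}$ and $\Pi_\tau\ne\Pi_{\tau'}$ imply that $\tau$ has smaller norm than $\tau'$.

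Let $s<s'$, let $\xi\in\mathcal K_s$ have degree $d$, and let $\eta\in\mathcal K_{s'}$ have degree $e$. We claim that
$$\eta*\xi=(-1)^{\chi(d,e)}\xi*\eta+(\text{ordered products of smaller norm}).\tag{8}$$

Let $\Pi$ be the polygon of $((d,s),(e,s'))$. By (4) and Proposition 2.1(3), the product on $M_{e,s'}\times M_{d,s}$ has the form $\sum m_\tau\beta_\tau$ with $\Pi_\tau\ge\Pi$. The types with $\Pi_\tau=\Pi$ are
$$\tau_c=((c,s),(d+e-c,s')),\qquad |c|=|d|.$$
By Proposition 2.1(2), $\Delta_c^s$ is left inverse to $m_{\tau_c}$. It kills the other types that occur. Indeed, a surviving type must begin with $(c',s)$ for some $c'\ge c$, and then $\Pi_\tau\ge\Pi$ forces $\tau=\tau_c$. So $\beta_{\tau_c}$ is computed by $\Delta_c^sm$.

Now $\Delta^s_{e'}$ vanishes on $M_{e,s'}$ for $e'\ne0$. By Proposition 5.1, $\beta_{\tau_c}$ equals $\sigma$ if $c=d$ and is zero otherwise. This proves (8).

By (8) and induction on the norm, a product taken in any order equals the signed ordered product modulo terms of smaller norm. So the norm filtration is multiplicative, and its associated graded algebra is the signed tensor product $\bigotimes_s\mathcal K_s$.

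Next give each $\mathcal K_s$ its coradical filtration, which is finite in each degree. The associated graded of a connected Hopf algebra for this filtration is a commutative Hopf algebra [Sw, §11.2]. The operator $\ell$ preserves the filtration and induces the Eulerian idempotent of $\operatorname{gr}\mathcal K_s$. So does $\pi=\varphi(\ell)$. Hopf–Leray gives
$$\operatorname{gr}\mathcal K_s=\operatorname{Sym}(\operatorname{gr}\pi\mathcal K_s).$$
By (7), $\operatorname{gr}\pi\mathcal K_s\cong\bigoplus_{d\in\Sigma_s}K_0(\mathbb B_d)_{\mathbb Q}$. Filtering $\mathcal K$ lexicographically, by norm and then by total coradical degree, proves part 2. ∎

## 8. Why external products and denominators are needed

Let $Q$ have one vertex and one loop $x$, so that $\chi=0$. Then $M_{d,\mu}$ is generated by $\det^\mu$ if $\mu\in\mathbb Z$, and is zero otherwise. So $\mathbb B_d=0$ for $d\ge2$.

**External products cannot be replaced by tensor products of K-groups.** Take $W=x^2$. Then $K_0(\mathbb B_1)=\mathbb Z/2$. For $d\ge2$, every $\mathbb S(d;\mu)$ is zero, because $\operatorname{Tr}x^2$ is a coordinate on $X_d=\mathbb A^d$.

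However, $K_0(\mathbb B_1\boxtimes\mathbb B_1)=K_0(\mathrm{MF}(\mathbb A^2,x_1^2+x_2^2))=\mathbb Z$. By (2), $K_0(\mathrm{MF}(\mathcal X_2))$ has infinite rank, as Knörrer periodicity also shows. So the Hall algebra is not generated by the K-groups of its quasi-BPS categories, even rationally. In particular, [P1, Theorem 7.1] does not hold literally for all potentials, and Theorem C(2) needs a hypothesis.

**The denominators cannot be reduced in general.** Take $W=0$. By (5), the product of $d$ copies of $[\mathcal O_{\mathcal X_1}]$ is $d!\,[\mathcal O_{\mathcal X_d}]$. So Hall products of the categories $\mathbb B$ span $K_0(\mathbb S(d;0))$ only after $d!$ is inverted.
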